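\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defis}[theorem]{Definitions}
\newenvironment{demo}[1][Proof]
 {\par\noindent\emph{\textbf{#1:}} }{\hfill$\square$\par\vspace{4mm}}
\newcommand{\heading}[1]{\par\vspace{3mm}\noindent\textbf{#1}\\*}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\\*}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gg}{\mathfrak{G}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An elementary proof of generic observability in coupled cell
networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a coupled cell network $\dot x=f(x)$, a directed graph prescribes the
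variables on which each component of $f$ may depend. Joly proved that, for a
generic $f$, two solutions which agree for a short time in a cell lying
downstream of all the others must agree in every cell where they are not both at
rest, and that this exception disappears for two classes of graphs. His argument
rests on a transversality theorem for left-Fredholm maps on Banach manifolds of
paths. We give a short proof of the whole statement, and of its companions on
oscillations and stabilisation. Besides the basic theory of ODEs, it needs one
fact: the image of a $\Cc^1$ map into a space of higher dimension has measure
zero.
\end{abstract}

\section{Introduction}

\heading{Networks and their vector fields.}
Coupled cell networks are systems of differential equations in which each unit
feels only some of the others; see \cite{GS} for the general theory and its
applications. We work in the setting of Joly \cite{Joly}, where no symmetry is
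imposed on the interactions.

Let $G$ be a directed graph, possibly with loops, on the cells $1,\ldots,N$. The
state of the cell $i$ lies in the torus $X_i=\TT^{d_i}=(\RR/\ZZ)^{d_i}$, with
$d_i\geq1$. For a set of cells $I$, put $X_I=\prod_{i\in I}X_i$,
$d_I=\sum_{i\in I}d_i$ and $x_I=(x_i)_{i\in I}$. The index is dropped when $I$
contains every cell, and $X_\emptyset$ is a point. We write
$$P(I)=\{j~,~j\to i\text{ for some }i\in I\}\quad\text{and}\quad
Q(I)=\{k~,~i\to k\text{ for some }i\in I\}~.$$
The elements of $P(i)=P(\{i\})$ are the \emph{direct inputs} of $i$. Its
\emph{indirect inputs} are the cells from which a path of one or more arrows
leads to $i$, and $A(i)$ denotes the set formed by $i$ and its indirect inputs.

Let $\Cc_G$ be the Banach space of the fields $f\in\Cc^1(X,\RR^d)$ such that
each $f_i(x)$ is a function of $x_{P(i)}$ alone. These fields are called
\emph{admissible}. We study the solutions of
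\begin{equation}\label{eq}
\dot x(t)=f(x(t))~,\qquad f\in\Cc_G~,
\end{equation}
which are defined on $\RR$ by compactness of $X$.

\begin{defis}
A cell $i$ is an \emph{observation cell} if $A(i)$ contains every cell. A set of
cells $I$ is an \emph{independent sub-network} if $P(I)\subset I$.

The graph $G$ is \emph{strongly connected} if all its cells are observation
cells, and \emph{self-dependent} if $i\in P(i)$ for all $i$. It is
\emph{dimensionally decreasing} if $d_{P(I)}>d_I$ for every set $I$ other than
$\emptyset$ and $\{1,\ldots,N\}$.
\end{defis}

\heading{Observation from one cell, and genericity.}
Suppose that only $x_i(t)$ is recorded. One would like to identify the solution
from this record, or at least to tell whether it is periodic or convergent. This
is hopeless for some fields, for instance if $f_i\equiv0$. The results therefore
concern a \emph{generic} set of fields, meaning one whose complement is covered
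by countably many closed sets with empty interior. Such a set is dense, by
Baire's theorem.

\heading{Main results.}
The three theorems below are those of \cite{Joly}, with the same hypotheses and
conclusions; our contribution is their proof. In each of them, $G$ is an
arbitrary directed graph. The first one is the central result.

\begin{theorem}\label{th1}
{\bf Recovering trajectories}\\
For all $f$ in a generic subset of $\Cc_G$, the following is true. Suppose that
two solutions $x$ and $y$ of \eqref{eq} satisfy $x_i=y_i$ on a non-empty
interval $(a,b)$, where $i$ is an observation cell. Then, for each cell $j$,
either $x_j=y_j$ on $\RR$, or $x_j$ and $y_j$ are both constant on $\RR$. If $G$
is self-dependent or dimensionally decreasing, then $x=y$.
\end{theorem}

The exception cannot be removed for all graphs. As noted in \cite{Joly}, the
system $\dot x_1=f_1(x_2)$, $\dot x_2=f_2(x_1)$ may robustly have two equilibria
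with the same second component.

A function $u$ is \emph{$T$-periodic} on an interval if $u(t+T)=u(t)$ whenever
$t$ and $t+T$ lie in this interval. It is \emph{exactly $T$-periodic} there if
$T$ is the least positive number with this property.

\begin{theorem}\label{th2}
{\bf Detecting oscillations}\\
For all $f$ in a generic subset of $\Cc_G$, every solution $x$ of \eqref{eq} and
every cell $i$ have the following properties.
\begin{itemize}
\item[(a)] If $x_i$ is constant on a non-empty interval $(a,b)$, then $x_{A(i)}$
is constant on $\RR$. Thus $x$ is an equilibrium if $i$ is an observation cell.
\item[(b)] If $x_i$ is $T$-periodic on $(a,a+T+\tau)$, with $T,\tau>0$, then
$x_{A(i)}$ is $T$-periodic on $\RR$.
\item[(c)] If $x_i$ is exactly $T$-periodic on such an interval and $G$ is
strongly connected, then $x$ and all the $x_j$ are exactly $T$-periodic.
\end{itemize}
\end{theorem}

An earlier result in this direction, for hyperbolic periodic orbits, is due to
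Golubitsky, Romano and Wang \cite{GRW1}.

\begin{theorem}\label{th3}
{\bf Detecting stabilisation}\\
For all $f$ in a generic subset of $\Cc_G$, if $x$ solves \eqref{eq} and
$x_i(t)$ has a limit as $t\to+\infty$ for some observation cell $i$, then $x(t)$
tends to an equilibrium as $t\to+\infty$.
\end{theorem}

\heading{The method and its origins.}
The proof of Theorem \ref{th1} in \cite{Joly}, which is the only one that we
know of, combines five generic properties. Two of them are obtained by viewing
$(x,f)\mapsto\dot x-f(x)$ as a map on a Banach manifold of paths, showing that
its derivative in $x$ is left-Fredholm, and applying a transversality theorem of
Henry \cite{Henry}. This machinery copes with the fact that solutions move when
$f$ is perturbed.

That difficulty can be avoided. Suppose that $x_i=y_i$ and, as in \cite{Joly},
add to $f_i$ some bumps which are met by the inputs of $i$ along $x$, but not
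along $y$. The bumps appear only in the equation for $\dot x_i$, and this
equation can be replaced by $\dot x_i=\dot y_i$. Hence \emph{the pair $(x,y)$
solves an ODE which does not involve the bumps}. The discarded equation then
gives their heights as explicit functions of the $2d$ initial coordinates. With
$2d+1$ bumps, almost no choice of heights is of this form. This argument alone
yields the first assertion of Theorem \ref{th1} and all of Theorem \ref{th2}.
The second assertion of Theorem \ref{th1} takes one more count of the same kind.
We need no transversality theorem, no linearised equation and no non-degeneracy
of equilibria.

The closest earlier idea is Stewart's method of overdetermined equations
\cite{Stewart1,Stewart2}. He splits the equations of a synchronous state into an
induced system and some constraints, and he violates the constraints by
perturbations which preserve the relevant solution of the induced system. For
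periodic orbits, he keeps track of this solution by means of an extra
hypothesis, strong hyperbolicity. Here we follow no particular solution: we
allow all the initial data and outnumber them by sampling times. This count is
the one of Aeyels \cite{Aeyels} and Takens \cite{Takens} for generic output
functions, and the use of finite-dimensional families of perturbations is as in
\cite{SYC,HSY}. Working with two copies of a network is also a device of
\cite{GRW2}. Finally, for networks whose cells and arrows carry types, Joly and
Percie du Sert \cite{JP} have shown that synchrony patterns are generically
balanced. We neither use nor reprove their result.

\heading{Plan of the paper.}
Section \ref{sect-pre} contains our only tool. It is applied to equilibria in
Section \ref{sect-eq} and to pairs of trajectories in Section \ref{sect-inv},
where Theorem \ref{th1} and Theorem \ref{th2}(a) are proved. The remaining
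statements follow in Section \ref{sect-coro}. Section \ref{sect-further} records
some by-products.


\section{Preliminaries on dimension}\label{sect-pre}

\begin{lemma}\label{lem}
{\bf A counting lemma}\\
Let $\Bc\subset\Cc_G$, let $0\leq n<m$ and let $\lambda\mapsto g^\lambda$ be a
linear map from $\RR^m$ to $\Cc_G$. Assume that, for each $f\in\Cc_G$, the set
$\{\lambda~,~f+g^\lambda\in\Bc\}$ lies in the image of a $\Cc^1$ map
$\Psi:\TT^n\to\RR^m$. Then $\Bc$ has empty interior.
\end{lemma}
\begin{demo}
Cut $\TT^n$ into $\ell^n$ cubes of side $1/\ell$. Since $\Psi$ is Lipschitz, its
image is covered by $\ell^n$ balls of radius $O(1/\ell)$, whose total volume
$O(\ell^{n-m})$ tends to $0$ as $\ell\to\infty$. The image thus has measure
zero, and $f+g^\lambda\notin\Bc$ for some arbitrarily small $\lambda$.
\end{demo}

A \emph{rational ball} of a torus is a closed ball with rational centre and
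positive rational radius. There are countably many of them, and each point is
interior to arbitrarily small ones. Given finitely many disjoint rational balls,
there is a smooth function equal to $1$ on a chosen one and to $0$ on the
others.


\section{Generic position of equilibria}\label{sect-eq}

The first proposition serves only for the last assertion of Theorem \ref{th1}.
It is a variant of the dimension count made for pairs of equilibria in
\cite[Section 3.3]{Joly}, in which only a sub-network has to be at rest.

\begin{prop}\label{prop-eq}
There is a generic set $\Gg^{eq}\subset\Cc_G$ of fields $f$ with the following
property. Let $p,q\in X$, let $D=\{j~,~p_j\neq q_j\}$ and $K=Q(D)$, and let $C$
be a set of cells such that $P(C\cup K)\subset C$. If
\begin{equation}\label{static}
f_C(p)=0\quad\text{and}\quad f_K(p)=f_K(q)~,
\end{equation}
then $d_K\leq d_D$.
\end{prop}
\begin{demo}
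Fix sets $C$, $D$ and $K=Q(D)$ with $P(C\cup K)\subset C$ and $d_K>d_D$. For
each $j\in D$, fix two disjoint rational balls $U_j,V_j\subset X_j$. Let $\Bc$
be the set of the fields satisfying \eqref{static} at some pair $(p,q)$ with
$$(p_j,q_j)\in U_j\times V_j\ \text{ for }j\in D~,\qquad
p_j=q_j\ \text{ for }j\notin D~.$$
These pairs form a compact set, so $\Bc$ is closed. There are countably many
such sets $\Bc$, and they cover the fields for which the property fails. It
remains to see that $\Bc$ has empty interior.

For each $k\in K$, pick $j\in P(k)\cap D$ and a smooth function $\chi_k(z)$,
depending only on $z_j$, equal to $0$ for $z_j\in U_j$ and to $1$ for
$z_j\in V_j$. For $(\mu,\nu)\in\RR^{d_C}\times\RR^{d_K}$, define an admissible
field by $g^{\mu,\nu}_k=\mu_k+\nu_k\chi_k$, the first term being omitted if
$k\notin C$ and the second one if $k\notin K$. Let $f\in\Cc_G$. If
$f+g^{\mu,\nu}\in\Bc$, with associated pair $(p,q)$, then \eqref{static} for
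this field reads
$$(\mu,\nu)=\big(-f_C(p)\,,\,f_K(p)-f_K(q)\big)~.$$
As $P(C\cup K)\subset C$, the right-hand side depends only on $p_C$ and $q_C$.
As $q=p$ outside $D$, it is a $\Cc^1$ function of $(p_C,q_D)\in\TT^{d_C+d_D}$.
Since $d_C+d_D<d_C+d_K$, Lemma \ref{lem} applies.
\end{demo}

The second proposition serves only for Theorem \ref{th3}.

\begin{prop}\label{prop-irr}
There is a generic set $\Gg^{irr}\subset\Cc_G$ of fields for which every
non-empty connected set of equilibria is a single point.
\end{prop}
\begin{demo}
Let $H\simeq\TT^{d-1}$ be obtained by giving one of the $d$ scalar coordinates
of $X$ a fixed value in $\QQ/\ZZ$. The set $\Bc$ of the fields vanishing
somewhere on $H$ is closed. Constant fields $\lambda\in\RR^d$ are admissible,
and $f+\lambda\in\Bc$ means that $\lambda\in-f(H)$. By Lemma \ref{lem}, $\Bc$
has empty interior. As there are countably many $H$, the equilibria of a generic
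field have no rational coordinate. Each scalar coordinate then maps a connected
set of equilibria to a connected subset of the circle which avoids $\QQ/\ZZ$,
that is, to a point.
\end{demo}


\section{Generic recovery of trajectories}\label{sect-inv}

\subsection{From a cell to its direct inputs}

Here is the heart of the proof: as long as two solutions agree in a cell, the
inputs of this cell cannot both differ and move.

\begin{prop}\label{prop-key}
There is a generic set $\Gg^{inp}\subset\Cc_G$ of fields $f$ with the following
property. Let $i$ be a cell, let $P=P(i)$ and let $x$ and $y$ solve \eqref{eq}.
If $x_i=y_i$ near a time $t_0$ and $x_P(t_0)\neq y_P(t_0)$, then
$\dot x_P(t_0)=\dot y_P(t_0)=0$.
\end{prop}
\begin{demo}
Fix a cell $i$ with $P=P(i)\neq\emptyset$, a rational $\delta>0$ and pairwise
disjoint rational balls $U_0,\ldots,U_{2d},V$ of $X_P$. Let $\Bc$ be the set of
the admissible fields having two solutions $x$ and $y$ such that
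\begin{equation}\label{bad}
x_i=y_i\ \text{ and }\ y_P\in V\ \text{ on }[0,2d\delta]~,\qquad
x_P(k\delta)\in U_k\ \text{ for }k=0,\ldots,2d~.
\end{equation}
There are countably many such sets $\Bc$.

\step{Step 1: the sets $\Bc$ cover the fields for which the property fails.}
After exchanging $x$ and $y$ and translating time if necessary, a failure gives
$x_i=y_i$ near $0$, $x_P(0)\neq y_P(0)$ and $\dot x_P(0)\neq0$. Take a rational
ball $V$ which has $y_P(0)$ in its interior and does not contain $x_P(0)$. For a
small rational $\delta$, on $[0,2d\delta]$, we have $x_i=y_i$, the curve $y_P$
stays in $V$, and the curve $x_P$ is injective and avoids $V$. Small enough
rational balls $U_k$ around the points $x_P(k\delta)$ are then disjoint from
each other and from $V$, and \eqref{bad} holds.

\step{Step 2: each $\Bc$ is closed.}
Let $f^n\in\Bc$ tend to $f$, with associated solutions $x^n$ and $y^n$. Along a
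subsequence, their initial data converge. By continuous dependence, $x^n$ and
$y^n$ then converge on $[0,2d\delta]$ to solutions for $f$, and the conditions
\eqref{bad} pass to the limit.

\step{Step 3: each $\Bc$ has empty interior.}
Let $\chi_k:X_P\to\RR$ be smooth, equal to $1$ on $U_k$, and to $0$ on $V$ and
on the $U_l$ with $l\neq k$. For
$\lambda=(\lambda_0,\ldots,\lambda_{2d})\in(\RR^{d_i})^{2d+1}$, define
$g^\lambda\in\Cc_G$ by
$$g^\lambda_i(z)=\sum_{k=0}^{2d}\lambda_k\,\chi_k(z_P)~,\qquad
g^\lambda_j=0\ \text{ for }j\neq i~.$$
Let $f\in\Cc_G$. Suppose that $f+g^\lambda\in\Bc$, and let $x$ and $y$ be
solutions for $f+g^\lambda$ which satisfy \eqref{bad}. On $[0,2d\delta]$, we
have $g^\lambda(y)=0$ and $\dot x_i=\dot y_i$, so that
\begin{equation}\label{aux}
\dot y=f(y)~,\qquad\dot x_i=f_i(y)~,\qquad\dot x_j=f_j(x)\ \text{ for }j\neq i~.
\end{equation}
This is an autonomous $\Cc^1$ equation on $X\times X$, in which $\lambda$ does
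not appear. Let $\varphi^t$ be its flow. We have not yet used the equation
$\dot x_i=f_i(x)+g^\lambda_i(x)$. At the time $k\delta$, it gives
$$\lambda_k=f_i(y(k\delta))-f_i(x(k\delta))
=F\circ\varphi^{k\delta}\,(x(0),y(0))~,$$
where $F(p,q)=f_i(q)-f_i(p)$. Thus $\lambda$ lies in the image of the $\Cc^1$
map
$$\Psi=(F\circ\varphi^{k\delta})_{0\leq k\leq2d}~:~
\TT^{2d}\longrightarrow\RR^{(2d+1)d_i}~,$$
which does not depend on $\lambda$. Lemma \ref{lem} applies.
\end{demo}

\subsection{From a cell to the whole network}

No further perturbation is needed. A cell at rest is handled by comparing the
solution with its own time shifts, as in the treatment of full oscillation in
\cite{Stewart2}.

\vspace{3mm}
\begin{demo}[Proof of Theorem \ref{th2}(a)]
Let $f\in\Gg^{inp}$, let $x_i$ be constant on $(a,b)$ and let $P=P(i)$. Suppose
that $\dot x_P(t_0)\neq0$ for some $t_0\in(a,b)$. For small $s>0$, the solution
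$y=x(\cdot+s)$ satisfies $y_i=x_i$ near $t_0$ and $y_P(t_0)\neq x_P(t_0)$, which
contradicts Proposition \ref{prop-key}. So $x_P$ is constant on $(a,b)$ and, by
iteration, so is $x_{A(i)}$. Since $A(i)$ is an independent sub-network,
$x_{A(i)}$ solves an autonomous $\Cc^1$ equation. By uniqueness, it is constant
on $\RR$.
\end{demo}

\begin{prop}\label{prop-prop}
Let $f\in\Gg^{inp}$, let $x$ and $y$ solve \eqref{eq} and let $a<b$. Set
$$E=\{j~,~x_j=y_j\text{ on }(a,b)\}~,\qquad
C=\{j~,~x_j\text{ and }y_j\text{ are constant on }\RR\}~.$$
Then:\\
(i) $P(C)\subset C$, and each $j\in E$ satisfies $P(j)\subset E$ or
$P(j)\subset C$,\\
(ii) $A(i)\subset E\cup C$ for each $i\in E$,\\
(iii) $x_E=y_E$ on $\RR$.
\end{prop}
\begin{demo}
Theorem \ref{th2}(a) gives $P(C)\subset C$. Let $j\in E$ and assume that
$P=P(j)$ is not contained in $E$, so that $x_P(t_0)\neq y_P(t_0)$ for some
$t_0\in(a,b)$. By Proposition \ref{prop-key}, the curve $(x_P,y_P)$ is locally
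constant on the open subset of $(a,b)$ where $x_P\neq y_P$. The set of the times
of $(a,b)$ at which it takes the same value as at $t_0$ is therefore open. It is
also closed in $(a,b)$, so the curve is constant on $(a,b)$. By Theorem
\ref{th2}(a), $P\subset C$. This proves (i). In particular, $E\cup C$ is an
independent sub-network, whence (ii).

If $j\in E$ and $P(j)\not\subset E$, then $P(j)\subset C$, so $\dot x_j$ and
$\dot y_j$ are constant on $\RR$. They agree on $(a,b)$, and thus have a common
value $c_j$. Hence $x_E$ and $y_E$ both solve, on $\RR$, the following $\Cc^1$
equation in $X_E$:
$$\dot z_j=f_j(z_{P(j)})\ \text{ if }P(j)\subset E~,\qquad
\dot z_j=c_j\ \text{ otherwise.}$$
Since they agree on $(a,b)$, uniqueness gives (iii).
\end{demo}

\begin{demo}[Proof of Theorem \ref{th1}]
Let $f\in\Gg^{inp}\cap\Gg^{eq}$ and let $E$ and $C$ be as in Proposition
\ref{prop-prop}. The observation cell $i$ belongs to $E$, so every cell belongs
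to $E\cup C$ by (ii). Together with (iii), this is the first assertion.

Suppose now that $x\neq y$. The complement $D$ of $E$ is then a non-empty subset
of $C$, and $p=x(0)$ and $q=y(0)$ differ exactly in the cells of $D$. We have
$f_C(p)=0$, and $f(p)=f(q)$ because $\dot x_j=\dot y_j$ both for $j\in E$ and
for $j\in C$. Every cell $k$ of $K=Q(D)$ has a direct input outside $E$, so
$P(k)\subset C$ by (i), whether $k$ is in $E$ or in $C$. Thus
$P(C\cup K)\subset C$, and Proposition \ref{prop-eq} yields
\begin{equation}\label{count}
d_K\leq d_D<d~.
\end{equation}
Moreover, some path leads from $D$ to $i\notin D$, and its first cell outside
$D$ belongs to $K\setminus D$.

If $G$ is self-dependent, then $K$ contains $D$ and this additional cell, which
contradicts \eqref{count}. If $G$ is dimensionally decreasing, consider the
complement $I$ of $K$. It is not empty, by \eqref{count}, and it is not the set
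of all cells, as $K\neq\emptyset$. By definition of $K$, we have
$P(I)\subset E$. Hence $d-d_K=d_I<d_{P(I)}\leq d-d_D$, which again contradicts
\eqref{count}.
\end{demo}


\section{Generic detection of oscillations and stabilisation}\label{sect-coro}

These two deductions follow \cite{Joly}, except that Proposition \ref{prop-irr}
takes the place of the generic non-degeneracy of equilibria.

\vspace{3mm}
\begin{demo}[Proof of Theorem \ref{th2}(b) and (c)]
Let $f\in\Gg^{inp}$ and $y=x(\cdot+T)$, so that $x_i=y_i$ on $(a,a+\tau)$. By
Proposition \ref{prop-prop}, for each $j\in A(i)$, either $x_j=y_j$ on $\RR$ or
$x_j$ is constant. In both cases $x_j$ is $T$-periodic, which proves (b).

Under the assumptions of (c), all the $x_j$ are $T$-periodic by (b). If $x$, or
one of the $x_j$, were $T'$-periodic with $0<T'<T$, then $x_i$ would be
$T'$-periodic too, by (b) and because $i\in A(j)$ for all $j$. This contradicts
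the minimality of $T$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{th3}]
Let $f\in\Gg^{inp}\cap\Gg^{irr}$ and let $x_i^*$ be the limit of $x_i$. As $X$
is compact, the $\omega$-limit set of $x$ is non-empty, connected and invariant
under the flow. Every solution $z$ lying in this set satisfies
$z_i\equiv x_i^*$, and so is an equilibrium by Theorem \ref{th2}(a). By
Proposition \ref{prop-irr}, the set consists of one equilibrium, and $x(t)$
tends to it by compactness.
\end{demo}


\section{Discussion on by-products}\label{sect-further}

\heading{Smoother fields.}
All the perturbations used above are of class $\Cc^\infty$, and they tend to $0$
in every $\Cc^r$ topology with their parameters. The $\Cc^r$ fields of each set
$\Bc$ therefore form a closed set with empty interior for the $\Cc^r$ topology.
So the three theorems also hold in the space of the admissible $\Cc^r$ fields,
for any $1\leq r\leq\infty$.

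\heading{Prevalence.}
A Borel subset of a Banach space is \emph{shy} if some compactly supported
probability measure vanishes on all its translates. A countable union of shy
sets is shy \cite{HSY}, and a set is \emph{prevalent} if its complement lies in
a shy set. The proof of Lemma \ref{lem} shows that each of our sets $\Bc$ is
shy: take the image of the Lebesgue measure on $[0,1]^m$ under
$\lambda\mapsto g^\lambda$. The three theorems thus hold for a prevalent set of
fields. In \cite{Joly}, this is derived from prevalent versions of the
transversality theorems. The other extensions sketched there, such as general
phase spaces and discrete time, are not considered here.

\heading{A weaker condition on the graph.}
The assumptions on $G$ in Theorem \ref{th1} were used only to contradict
\eqref{count}. The conclusion $x=y$ therefore holds whenever the observation
cell $i$ satisfies
$$d_{Q(D)}>d_D\quad\text{for every non-empty set of cells $D$ with }
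i\notin D~.$$
An example is the network $\dot x_1=f_1(x_1,x_2)$, $\dot x_2=f_2(x_1)$, with
$d_1=d_2=1$, observed in the cell $2$. Its graph is neither self-dependent nor
dimensionally decreasing.


\begin{thebibliography}{99}

\bibitem{Aeyels} D. Aeyels, \emph{Generic observability of differentiable
systems}, SIAM J. Control Optim. 19 (1981), 595--603.

\bibitem{GRW1} M. Golubitsky, D. Romano and Y. Wang, \emph{Network periodic
solutions: full oscillation and rigid synchrony}, Nonlinearity 23 (2010),
3227--3243.

\bibitem{GRW2} M. Golubitsky, D. Romano and Y. Wang, \emph{Network periodic
solutions: patterns of phase-shift synchrony}, Nonlinearity 25 (2012),
1045--1074.

\bibitem{GS} M. Golubitsky and I. Stewart, \emph{Nonlinear dynamics of networks:
the groupoid formalism}, Bull. Amer. Math. Soc. 43 (2006), 305--364.

\bibitem{Henry} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value
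Problems of Partial Differential Equations}, London Math. Soc. Lecture Note
Series 318, Cambridge University Press, 2005.

\bibitem{HSY} B.R. Hunt, T. Sauer and J.A. Yorke, \emph{Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.
Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{Joly} R. Joly, \emph{Observation and inverse problems in coupled cell
networks}, Nonlinearity 25 (2012), 657--676. Section numbers refer to
arXiv:1103.1720.

\bibitem{JP} R. Joly and M. Percie du Sert, \emph{Generic balanced synchrony
patterns in network dynamics}, Port. Math.,
\texttt{ems.press/journals/pm/articles/14299865}.

\bibitem{SYC} T. Sauer, J.A. Yorke and M. Casdagli, \emph{Embedology}, J. Stat.
Phys. 65 (1991), 579--616.

\bibitem{Stewart1} I. Stewart, \emph{Overdetermined constraints and rigid
synchrony patterns for network equilibria}, Port. Math. 77 (2020), 163--196.

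\bibitem{Stewart2} I. Stewart, \emph{Overdetermined ODEs and rigid periodic
states in network dynamics}, Port. Math. 79 (2022), 85--161.

\bibitem{Takens} F. Takens, \emph{Detecting strange attractors in turbulence},
in Dynamical Systems and Turbulence, Warwick 1980, Lecture Notes in Math. 898,
Springer, 1981, 366--381.

\end{thebibliography}

\end{document}
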